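\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\CZ}{{\cal Z}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CL}{{\cal L}}
\newcommand{\pd}{\partial}
\newcommand{\tw}{{\tilde w}}
\newcommand{\MM}{{\rm MM}}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}

\begin{center}
{\Large\bf Bulk $n$-point functions on disk in minimal Liouville gravity\\[2mm] and one-matrix model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.8cm

\begin{abstract}
\noindent
We compute from the worldsheet all bulk correlation numbers of the $(2,2p+1)$ minimal Liouville gravity on a disk of fixed boundary length. The moduli integrals converge absolutely. The level-two null vector equations lead to a recursion for them which has a unique solution. For every $p$ and every number $n$ of insertions, this solution equals the matrix model expression proposed by Belavin and Rim, who verified it for $n=1$. For small total charge the $n$-point number is a single Macdonald function, and this formula extends beyond the $(2,2p+1)$ series.
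\end{abstract}

\section{Introduction}

Two-dimensional quantum gravity can be defined on the worldsheet, as Liouville gravity (LG) \cite{Polyakov}, or by the double scaling limit of a matrix model (MM) \cite{MMs}. The $(2,2p+1)$ minimal gravity is expected to be equivalent to the $p$-critical one-matrix model. The quantities to compare are the correlation numbers
\begin{equation}
\langle O_{k_1}\cdots O_{k_n}\rangle ,
\end{equation}
where $O_k$ is a matter primary, dressed by the Liouville field and integrated over the surface. The couplings of the two descriptions differ by a nonlinear substitution, the resonance transformation. It was introduced in \cite{MSS} and proposed to all orders in \cite{BZ}. Its meaning on the matrix side has recently been clarified by the $x$--$y$ swap \cite{swap}.

The worldsheet side is harder, because one has to integrate over moduli. The higher equations of motion give the four-point numbers on the sphere \cite{BAlZ} and the one-point numbers on the torus \cite{torus}. Very recently Artemev \cite{Art} extended this method to more points on the sphere in the complex Liouville string, and discussed the rational case.

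For the disk, Belavin and Rim \cite{BR} proposed a generating function of all bulk correlation numbers. They matched its first derivative with the Fateev--Zamolodchikov--Zamolodchikov (FZZ) one-point function \cite{FZZ}. The higher derivatives could not be tested, as there was no LG result to compare with. The later comparisons known to us involve boundary operators \cite{bdry} or a single bulk operator \cite{ABR}. The integral with two bulk insertions was done in \cite{EMMMS} for the cosmological operator on the ZZ disk.

In this paper we evaluate the LG integrals on the disk for all $n$, all $p\geq2$ and all labels $k_i$, and show that they equal the expression of \cite{BR}. We assume nothing about the resonance transformation on the LG side.

Our tool is a Ward identity for the generator of the ground ring \cite{Witten}. The idea of obtaining recursions with contact terms in this way is due to earlier authors \cite{rec,KP}. The relation of the generator to the boundary cosmological constant appears in \cite{SS}, and Ward identities were related to the matrix model constraints in \cite{Hamada}. One of our boundary terms comes from a corner of the moduli space; the importance of such corners on the sphere was shown in \cite{Art}. What we add is the identity on the disk, a classification of its boundary terms for every $n$, and the observation that the resulting system is overdetermined and fixes its own coefficients.

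Section \ref{OMM} recalls the matrix model expression and derives a recursion for it. Section \ref{LG} defines the LG correlation numbers and states the result. Sections \ref{Ward} and \ref{bdy} derive a recursion of the same form on the worldsheet. Section \ref{comp} compares the two, and section \ref{concl} contains the conclusion.

\section{One-Matrix Model}
\label{OMM}

Let $L_m$ be the Legendre polynomials, with $L_m=0$ for $m<0$, and put $\nu_k=p-k-\half$. In the Liouville frame \cite{BZ} the string equation is $\CQ(x_*)=0$, where
\begin{equation}
\CQ(x,\{\lambda_k\})=\sum_{r\geq0}\frac1{r!}\sum_{k_1\dots k_r}\lambda_{k_1}\cdots\lambda_{k_r}\,q_{k_1\dots k_r}(x),\qquad
q_{k_1\dots k_r}=\Big(\frac{d}{dx}\Big)^{r-1}L_{p-\sum(k_i+1)} .
\end{equation}
The $r=0$ term is $\int_1^xL_p$, and $x_*=1$ at $\lambda=0$. The generating function of \cite{BR} for a disk of boundary length $\ell$ is
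\begin{equation}
\CZ_B=u^{p+2}\sqrt\ell\int_{x_*}^\infty dx\;\CQ(x,\{\lambda_ku^{-k-2}\})\,e^{-u\ell x},
\label{ZB}
\end{equation}
where $u^2$ is proportional to the cosmological constant.

We let $k$ run over $0,\dots,p-1$. The extra coupling $\lambda_0$ only shifts $u$. Indeed, $xL_m'-mL_m=L_{m-1}'$ gives $-u^{-1}\pd_u[u^mL_m(y/u)]=\pd_y[u^{m-1}L_{m-1}(y/u)]$. Applying this at fixed $y=ux$, and its integral to the $r=0$ term, one finds
\begin{equation}
\pd_{\lambda_0}\CZ_B=-u^{-1}\pd_u\CZ_B .
\label{lam0}
\end{equation}

Define
\begin{equation}
Z^\MM(k_1,\dots,k_n)=\sqrt{\frac\pi2}\;\frac1\ell\,\frac{\pd^n\CZ_B}{\pd\lambda_{k_1}\cdots\pd\lambda_{k_n}}\Big|_{\lambda=0}.
\end{equation}
The one-point number is $Z^\MM(k)=u^{\nu_k}K_{\nu_k}(u\ell)/\ell$ \cite{MSS,BR}. For general $n$, expand $\CQ\,\theta(\CQ)$ around $\lambda=0$ and integrate by parts. At $u=1$ this gives
\begin{equation}
Z^\MM=\sqrt{\frac{\pi}{2\ell}}\,\bigg\{\int_1^\infty\! dx\,q_{k_1\dots k_n}e^{-\ell x}
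+\sum_{r=2}^n(-1)^r\!\sum_{\{B_1,\dots,B_r\}}\Big(\frac1{L_p}\frac d{dx}\Big)^{r-2}\frac{q_{B_1}\cdots q_{B_r}e^{-\ell x}}{L_p}\Big|_{x=1}\bigg\},
\label{explicit}
\end{equation}
where the inner sum is over the partitions of the $n$ insertions into $r$ blocks.

We now single out one label $k=k_1$ and write $S=(k_2,\dots,k_n)$ for the rest. We claim that at $u=1$ and for $0\le k\le p-1$ the numbers $Z^\MM$ satisfy
\begin{equation}
\nu_{k-1}Z(k-1,S)+\nu_{k+1}Z(k+1,S)+2\nu_k\,\pd_\ell Z(k,S)=\sum_{\emptyset\neq I\subset S}c(k,I)\,Z(k*I,\,S\setminus I).
\label{R}
\end{equation}
Here the $c(k,I)$ are constants, and
\begin{equation}
k*I=\begin{cases}\min(k+k_j+1,\,p-1),& I=\{k_j\},\\ p-1,&|I|\geq2.\end{cases}
\end{equation}
At the ends of the range we set
\begin{equation}
Z(p,S)=Z(p-1,S),\qquad Z(-1,S)=\ell\,Z(S).
\label{ends}
\end{equation}

To see this, put $\CQ_k=\pd\CQ/\pd\lambda_k$, $\CQ_{-1}=\pd_x\CQ$ and $\CQ_p=\CQ_{p-1}=1$. Consider
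\begin{equation}
C_k=\nu_{k-1}\CQ_{k-1}+\nu_{k+1}\CQ_{k+1}-2\nu_kx\CQ_k-\nu_k\int_{x_*}^x\CQ_k-2\sum_{i=0}^{p-2-k}\nu_{k+i+1}\lambda_i\CQ_{k+i+1}.
\label{Ck}
\end{equation}
Let $m=p-1-k-\sum_S(k_j+1)$. The Taylor coefficient of $\pd_xC_k$ with labels $S$ vanishes term by term if $m<0$. For $m\geq0$ it is the $|S|$-th derivative of
\[
\pd_x\big[(\nu_k+1)L_{m+1}+(\nu_k-1)L_{m-1}-2\nu_kxL_m\big]+(\nu_k-2m-1)L_m .
\]
This is zero, because $(2m+1)xL_m=(m+1)L_{m+1}+mL_{m-1}$ and $L_{m+1}'-L_{m-1}'=(2m+1)L_m$. So $C_k$ depends only on $\lambda$. Setting $x=1$ shows that $C_k=0$ at $\lambda=0$.

Now multiply \eqref{Ck} by $\sqrt{\pi/2\ell}\;e^{-\ell x}$, integrate from $x_*$ to $\infty$, and expand in $\lambda$. The result is \eqref{R}. The first order in $\lambda$, evaluated at $x=1$, gives
\begin{equation}
c^\MM(k,\{k_j\})=\begin{cases}2\nu_{k+k_j+1},&k+k_j\leq p-2,\\ -\nu_k,&k+k_j\geq p-1.\end{cases}
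\label{cMM}
\end{equation}

\section{Bulk $n$-point function on disk}
\label{LG}

Let $b^2=2/(2p+1)$ with $p\geq2$, so that $b^2<\half$ and $\nu_k=b^{-2}-k-1$. Put $Q=b+1/b$. The matter primaries are $\Phi_k=\Phi_{1,k+1}$. We take the Cardy boundary condition whose only boundary primary is the identity, and normalize $\langle\Phi_k\rangle=1$ at the center of the unit disk. The dressed field is $T_k=V_{\alpha_k}\Phi_k$, with $V_\alpha=e^{2\alpha\phi}$ and
\begin{equation}
2\alpha_k=(k+2)b=Q-b\nu_k .
\end{equation}

Map the disk to the half cylinder $w=t+i\theta$, $t\geq0$. Place $T_k$ at $t=\infty$ and the other fields at $w_2,\dots,w_n$. Let $G$ be the matter correlator. The Liouville correlator $F$ at boundary length $\ell$ is defined, for a test function $f$ of compact support in $(0,\infty)$, by
\begin{equation}
\int d\ell\,f(\ell)F=\int d\phi_0\,e^{-b\nu_k\phi_0}\;\mathbb E\Big[f(\CL)\,e^{-\mu\CA}\prod_{j\geq2}e^{2\alpha_{k_j}\phi(w_j)}\Big],\qquad \phi=\phi_0+X-b\nu_kt .
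\label{PI}
\end{equation}
Here $X$ is the Neumann free field, whose mean over the circle is a standard Brownian motion in $t$. The quantities $\CA=\int d^2w\,e^{2b\phi}$ and $\CL=\int d\theta\,e^{b\phi}$ are the area and the boundary length \cite{HRV}. For $n=1$ the FZZ formula \cite{FZZ,ARS} reads
\begin{equation}
F=\frac2b\,g^{\nu_k}\,\frac{\Gamma(1-b^2\nu_k)}{\Gamma(\nu_k)}\,\frac{u^{\nu_k}K_{\nu_k}(u\ell)}{\ell},\qquad g=\frac{\pi}{\Gamma(1-b^2)},\quad u^2=\frac\mu{\sin\pi b^2}.
\label{FZZ}
\end{equation}

The LG correlation numbers are
\begin{equation}
Z(k_1,\dots,k_n)=\frac{b\,\Gamma(\nu_0)}{4g^{\nu_0+1}}\prod_{i=1}^nN_{k_i}\int\prod_{j=2}^nd^2w_j\;FG,\qquad
N_k=\frac{2g^{k+1}\,\Gamma(\nu_k)}{\Gamma(\nu_0)\,\Gamma((k+1)b^2)} .
\label{Zdef}
\end{equation}
By conformal invariance they are symmetric in all labels. The normalization is chosen so that $Z(k)=Z^\MM(k)$ and, since $N_0=2\sin\pi b^2$,
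\begin{equation}
Z(0,S)=-u^{-1}\pd_uZ(S).
\label{mu}
\end{equation}
No freedom is left for $n\geq2$.

\medskip\noindent{\bf Main result.} {\it For all $p\geq2$, $n\geq1$ and $0\leq k_i\leq p-1$, the integral \eqref{Zdef} converges absolutely and}
\begin{equation}
Z(k_1,\dots,k_n)=Z^\MM(k_1,\dots,k_n).
\label{main}
\end{equation}

We work at the level customary in conformal field theory. Besides \eqref{PI} and \eqref{FZZ}, we take as known the factorization of minimal model correlators into fusion channels, and the null vector equations and operator expansions listed next \cite{BPZ,Teschner,FZZ,CL}. As usual, these expansions may be differentiated, and descendants obey the same power counting as their primaries. For probabilistic treatments of the Liouville input see \cite{KRV,prob}.

Insert one more field $\Theta=V_{-b/2}\Phi_1$ at $w$, and call the new correlators $\hat F$ and $\hat G$. Let $\tw=-\bar w$ be the mirror point. Let $\zeta_a$ run over $w_j$ and $\tw_j$ for $j\geq2$, and write $\pd_a=\pd/\pd\zeta_a$. With $v(x)=\half\coth\frac x2$, abbreviate
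\[
v=v(w-\tw),\qquad v_a=v(w-\zeta_a),\qquad \tilde v_a=v(\tw-\zeta_a),\qquad \nu=\nu_k .
\]
The null vector equations are $\CD_+\hat F=\CD_-\hat G=0$, together with their mirror images under $w\leftrightarrow\tw$, where
\begin{equation}
\CD_\pm=\pm\Big(\frac{\pd_w^2}{b^2}-\frac{b^2\nu^2}4+\frac{b^2}{16}\Big)+v\,\pd_\tw-\Delta_\pm v'+\sum_a\big(v_a\pd_a-\Delta_a^\pm v_a'\big).
\label{BPZ}
\end{equation}
The Liouville and matter weights obey $\Delta_\pm=-\half\mp\frac34b^2$ and $\Delta_a^++\Delta_a^-=1$.

As $t\to\infty$, up to power series in $e^{-w}$ and $e^{-\bar w}$ multiplying each term,
\begin{equation}
\begin{aligned}
\hat F&\simeq e^{b^2(\frac12+\nu)t}F_{k-1}+C_L\,e^{b^2(\frac12-\nu)t}F_{k+1},\\
\hat G&\simeq C_-\,e^{-b^2(\frac12+\nu)t}G_{k-1}+C_+\,e^{-b^2(\frac12-\nu)t}G_{k+1}.
\end{aligned}
\label{OPEinf}
\end{equation}
The subscript is the label of the field at infinity. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$,
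\begin{equation}
C_L=-\frac{\pi\mu\,\gamma(-b^2\nu)}{\gamma(-b^2)\,\gamma((k+2)b^2)},\qquad
C_\pm=\frac{\Gamma(2-2b^2)\,\Gamma(\pm b^2\nu)}{\Gamma(1-b^2)\,\Gamma(1-b^2\pm b^2\nu)} .
\end{equation}
In our normalization the $C_\pm$ are the connection coefficients of the hypergeometric function $\hat G$ for $n=1$.

For $k=0$ we have $C_-=0$. For $k=p-1$ we have $\Phi_p=\Phi_{p-1}$, and $V_{\alpha_p}$ is the reflected image of $V_{\alpha_{p-1}}$. Since \eqref{FZZ} respects the reflection, this means $u\,Z(p,S)=Z(p-1,S)$.

As $t\to0$, up to power series in $t^2$,
\begin{equation}
\hat F\simeq(2t)^{-b^2/2}F_B-\frac{2\pi\,\Gamma(-1-2b^2)}{\Gamma^2(-b^2)}\,(2t)^{1+3b^2/2}\,\pd_\ell F_k,\qquad
\hat G\simeq(2t)^{1-3b^2/2}G_k .
\label{OPE0}
\end{equation}
Here $F_B$ contains the boundary field $e^{-b\phi}$, and $\pd_\ell$ represents the boundary cosmological constant.

\section{Ward identity}
\label{Ward}

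Put $P=\hat F\hat G$. Let $D$ be $b^{-2}$ times the difference between $\pd_w$ acting on the Liouville factor and $\pd_w$ acting on the matter factor. Define $\tilde D$ in the same way with $\pd_\tw$. For any two functions $\hat F,\hat G$, Eq.~\eqref{BPZ} gives
\begin{equation}
\hat G\,\CD_+\hat F+\hat F\,\CD_-\hat G=\pd_w(DP)+v\,\pd_\tw P+v'P+\sum_a\pd_a(v_aP).
\label{Lag}
\end{equation}
Apply this to the pairs $(\pd_\tw\hat F,\hat G)$ and $(\hat F,\pd_\tw\hat G)$ and subtract. Using $[\CD_\pm,\pd_\tw]=v'\pd_\tw-\Delta_\pm v''$ we get
\begin{equation}
\pd_w(D\tilde DP)+v\,\pd_\tw(\tilde DP)+\sum_a\pd_a(v_a\tilde DP)=\tfrac32v''P .
\end{equation}
The mirror image of \eqref{Lag} gives $\pd_\tw(\tilde DP)=v\,\pd_wP-v'P-\sum_a\pd_a(\tilde v_aP)$. Substituting this and using $v''=-2vv'$, we obtain the conservation law
\begin{equation}
\pd_wH+\sum_a\pd_a\big(v_a\tilde DP-v\,\tilde v_aP\big)=0,\qquad H=(D\tilde D+v^2)P .
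\label{cons}
\end{equation}
The function $H$ is symmetric under $w\leftrightarrow\tw$, so the mirror law also holds. It plays the role of the ground ring generator.

Let $\chi(w_2,\dots,w_n)$ be a smooth, rotation invariant cutoff with compact support in the moduli space. Put
\begin{equation}
E=\sum_av_a\,\pd_a\chi,\qquad \tilde E=\sum_a\tilde v_a\,\pd_a\chi .
\end{equation}
Subtract the mirror law from \eqref{cons}, use $\pd_t=\pd_w-\pd_\tw$, and integrate with $\chi$. The result does not depend on $\theta$, so we may average over $\theta$.

The derivatives of $\hat F$ are removed by writing $\tilde DP=b^{-2}(\pd_\tw P-2\hat F\pd_\tw\hat G)$, and similarly for $DP$. The total derivatives drop out, because $E$ is holomorphic in $w$ and $\tilde E$ is antiholomorphic. We arrive at
\begin{equation}
\int\prod_jd^2w_j\;\chi\,\big[H\big]_{t=0}^{t=\infty}
=\int\frac{d^2w}{2\pi}\prod_jd^2w_j\;\hat F\,\Big\{\frac2{b^2}\big(\tilde E\,\pd_w-E\,\pd_\tw\big)-v\,(E+\tilde E)\Big\}\,\hat G .
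\label{flux}
\end{equation}

These integrations by parts leave no surface terms:
\begin{itemize}
\item Near $w=w_j$, the function $P$ is a sum of terms $|w-w_j|^{2s}$ times power series, with $s\geq(k_j+1)b^2>0$. After the angular integration, the flux through a circle of radius $r$ is $O(r^{2s})$.
\item At $t\to0$ we have $P=O(t^{1-2b^2})$.
\item At $t\to\infty$, rotation invariance of $\chi$ gives $E=O(e^{-w})$. The $\theta$-average of $EP$ is then $O(e^{-2(1-b^2\nu)t})$, and $b^2\nu<1$.
\end{itemize}

We next evaluate the left side of \eqref{flux}. On a product $e^{at}\cdot e^{a't}$, the operator $D\tilde D+\frac14$ acts as the number $\frac14-(a-a')^2/4b^4$. This vanishes on the two cross terms of \eqref{OPEinf}. Their first corrections vanish on averaging over $\theta$, and the later ones decay. Hence
\begin{equation}
H|_{t=\infty}=-\nu(\nu+1)\,C_-F_{k-1}G_{k-1}-\nu(\nu-1)\,C_LC_+F_{k+1}G_{k+1}.
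\end{equation}
On $t^a\cdot t^{a'}$, the operator $D\tilde D+1/4t^2$ acts as $[b^4+a+a'-(a-a')^2]/4b^4t^2$. This vanishes on the $F_B$ term of \eqref{OPE0}, whose corrections are $O(t^{1-2b^2})$. The other term gives
\begin{equation}
H|_{t=0}=-2g\,\omega\;\pd_\ell F_k\,G_k,\qquad \omega=\frac{\Gamma(2-2b^2)}{b^2\,\Gamma(1-b^2)} .
\end{equation}
The gamma functions combine into ratios of the $N_k$:
\begin{equation}
\big[H\big]_{0}^{\infty}=\frac{g\,\omega}{\nu_kN_k}\Big(\nu_{k-1}N_{k-1}F_{k-1}G_{k-1}+u^2\nu_{k+1}N_{k+1}F_{k+1}G_{k+1}+2\nu_kN_k\,\pd_\ell F_k\,G_k\Big).
\label{LHS}
\end{equation}
This is the integrand of the left side of \eqref{R}, except that for $k=0$ the first term is absent. It remains to find the limit of the right side of \eqref{flux} as $\chi\to1$.

\section{Boundary of the moduli space}
\label{bdy}

\subsection{Power counting}

A degenerating surface is a tree. Its vertices are spheres and disks. Its edges are long tubes and strips, with plumbing parameters of modulus $e^{-\tau_e}$.

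We split the path integral according to which disk carries a finite fraction of $\CL$. We call this disk the root and orient all edges toward it. If the length lies in the strips instead, some unit segment at distance $d$ from the nearest vertex carries a fraction $\gtrsim(1+d)^{-2}$. We then make that segment the root; the sum over $d$ converges by the bounds below.

Give the field $V_\alpha$ the charge $2\alpha$. Call an assignment of charges $\beta_e$ to the edges {\it admissible} if
\begin{itemize}
\item at each vertex other than the root, the outgoing charge is at most the sum of the incoming ones;
\item the total charge $\beta_{\rm root}$ entering the root exceeds $b$.
\end{itemize}
For any admissible assignment, the Liouville correlator is bounded by a constant times the free field correlator in which the charges $\beta_e$ flow along the edges.

The argument is of the type used for fusion estimates in \cite{KRV}. Let $\CA_V$ be the area of a fixed compact domain in the vertex $V$. Then $e^{-\mu\CA}\leq{\rm const}\prod_V\CA_V^{-s_V}$ for any $s_V\geq0$. Now $\CA_V$ equals $e^{2b\phi_V}$, where $\phi_V$ is a circle mean of the field, times a variable with finite negative moments of all orders \cite{RV}. So $\CA_V^{-s_V}$ acts as a smeared insertion of charge $-2bs_V$. The integral over $\phi_0$ leaves the boundary length of the root raised to the power $(Q-\beta_{\rm root})/b<b^{-2}$, and such moments are finite \cite{RV}. After the exponentials are absorbed by a shift of the Gaussian field, H\"older's inequality gives the bound.

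For a tube write $\beta_e=Q-b\sigma_e$, and let $m_e\in\{\nu_0,\dots,\nu_{p-1}\}$ label its matter channel. A strip carries only the matter identity. With respect to $\prod d\tau_e$ and a bounded measure on the other moduli, the integrand is therefore bounded by a product of factors
\begin{equation}
e^{-\frac{b^2}2(m_e^2-\sigma_e^2)\tau_e}\quad\text{(tube)},\qquad\qquad e^{-(\beta_e(Q-\beta_e)-1)\tau_e}\quad\text{(strip)} .
\label{edge}
\end{equation}
When $\Theta$ is present, these factors bound $\rho^{-4}P\,d^2w\prod d^2w_j$. Here $\rho$ is the distance from $w$ to the nearest of the points $\tw,\zeta_a$, or $1$ if that is smaller. The factor $\rho^{-4}$ appears because $\Theta$ has weight $-1$.

Let $n_e$ be the number of fields $T$ behind the edge $e$, that is, on the side away from the root. Let $\epsilon_e=1$ if $\Theta$ is behind $e$, and $\epsilon_e=0$ otherwise. Let $\beta_e^0=Q-b\sigma_e^0$ be the sum of the charges behind $e$. If $K_e$ is the sum of the labels behind $e$, then $\sigma_e^0=\nu_0-K_e-2(n_e-1)+\epsilon_e$. The fusion rules give $m_e\geq\nu_0-K_e-\epsilon_e$. Thus
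\begin{equation}
m_e\geq\half,\qquad m_e-\sigma_e^0\geq2(n_e-1-\epsilon_e).
\label{gap}
\end{equation}
Fix $\beta_*$ with $2b<\beta_*<1/b$ and choose
\begin{equation}
\sigma_e=\max(\sigma_e^0,0)\quad\text{on tubes},\qquad \beta_e=\min(\beta_e^0,\,\beta_*-\epsilon_eb)\quad\text{on strips}.
\label{choice}
\end{equation}

Without $\Theta$ this choice is admissible. Every tube has $n_e\geq2$, so $|\sigma_e|<m_e$. Every strip has $b<\beta_e<1/b$. All factors \eqref{edge} decay, and so \eqref{Zdef} converges absolutely.

Now include $\Theta$, which has charge $-b$, while each $T$ has charge at least $2b$. The choice \eqref{choice} fails to be admissible in only one situation. It is the one where $\Theta$ sits alone between an incoming tube $1$ and an outgoing tube $2$, and $\sigma_1^0<0$. There are two cases.

If $\sigma_1^0=-\half$, we use the values $\sigma^0$ on both tubes. Tube $1$ then decays, since $m_1\geq\frac32$ by \eqref{gap}.

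If $\sigma_1^0\leq-\frac32$, we put $T=\tau_1+\tau_2$ and take $\sigma_1=-\tau_2/T$, $\sigma_2=\tau_1/T$. The two tubes together give
\[
\exp\Big[-\frac{b^2}2\Big(m_1^2\tau_1+m_2^2\tau_2-\frac{\tau_1\tau_2}T\Big)\Big].
\]
This decays exponentially in $T$ unless $m_1=m_2=\half$. For that channel we improve the bound. The vertex behind tube $1$ has $s_V\geq\frac14$, so we may replace $\CA_V^{-s_V}$ by the smaller of $\CA_V^{-s_V\pm1/8}$. This confines the Gaussian increment of the field across the two tubes, whose variance is $T$, to a window of finite width. The bound becomes
\begin{equation}
T^{-1/2}\exp\big[-b^2(\tau_1-\tau_2)^2/8T\big].
\label{neck}
\end{equation}
Its integral over the position of $\Theta$ is bounded uniformly in $T$.

By \eqref{gap} and \eqref{choice}, the complete list of factors that do not decay is:
\begin{itemize}
\item[(0)] an edge that cuts off $\Theta$ alone, or a tube that cuts off $\Theta$ and one $T$ (these factors grow);
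\item[(a)] a tube that cuts off $\Theta$ and exactly two $T$'s, with $m_e=\sigma_e^0>0$;
\item[(b)] a pair of tubes with the factor \eqref{neck};
\item[(c)] a strip that cuts off $\Theta$ and a single $T_0$, so that $\beta_e=b$.
\end{itemize}

\subsection{The surviving terms}

Take $\chi=\chi_0(\tau-\Lambda)$, where $\chi_0$ is a smooth step from $1$ to $0$. The function $\tau$ of $w_2,\dots,w_n$ equals $\sum\tau_e$ up to a smooth term, the sum being over the tree without $\Theta$. We send $\Lambda\to\infty$.

The quantity $E$ is the variation of $\chi$ under the vector field $v(w-\,\cdot\,)$, so $E=O(\rho^{-2})$. The derivative of $\hat G$, or the factor $v$, costs $O(\rho^{-1})$. The integrand on the right of \eqref{flux} is therefore bounded by $\rho$ times the product of the factors \eqref{edge}.

Let the {\it axis} be the chain of tubes leading to $t=\infty$, together with the disk from which it starts. Then $\rho$ is of the order of $\prod e^{-\tau_e}$, taken over the edges on the path from $\Theta$ to the axis.

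The growing factors (0) are harmless.
\begin{itemize}
\item If $\Theta$ approaches a single $w_j$, the growth is $e^{2b^2\nu_{k_j}\tau_e}$. The factor $\rho$ supplies $e^{-\tau_e}$. Since $E$ has only a simple pole, it supplies another $e^{-\tau_e}$. The net factor is $e^{-2(k_j+1)b^2\tau_e}$.
\item If $\Theta$ approaches the boundary alone, the growth is $e^{(2+2b^2)\tau_e}$. The factor $\rho$ supplies $e^{-\tau_e}$. Since $E$ is regular there, it supplies $e^{-2\tau_e}$. The net factor is $e^{-(1-2b^2)\tau_e}$.
\item If $\Theta$ approaches $t=\infty$ alone, the growth is $e^{2b^2\nu_k\tau_e}$. As in section \ref{Ward}, $E$ and the $\theta$-average each supply $e^{-\tau_e}$. The net factor is $e^{-2(k+1)b^2\tau_e}$.
\end{itemize}

In (a), (b) and (c), suppose that the field $T_k$ at $t=\infty$ is not among the fields cut off. Then the edge in question lies on the path from $\Theta$ to the axis (in (b) this is tube $2$), and $\rho$ makes the contribution vanish. So only the cases in which $T_k$ is cut off remain. They exclude one another, and all other edges decay. We may therefore take the limit $\Lambda\to\infty$ under the integral over the remaining moduli. In each case the leading variation of $\chi$ is through the length of the long edge.

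\medskip\noindent{\it Case (a).} The fields cut off are $\Theta$, $T_k$ and one $T_{k_j}$. Here $\sigma^0=\nu_{k+k_j+1}$, which is positive when $k+k_j\leq p-2$. The total charge is below the Seiberg bound, so the Liouville fields fuse by the free field expansion into $V_{\alpha_{k+k_j+1}}$. The matter fields fuse into $\Phi_{k+k_j+1}$. The integral over $w-w_j$ involves only these three fields. The contribution is $Z(k+k_j+1,S\setminus\{k_j\})$ times a constant that depends only on $k$ and $k_j$.

\medskip\noindent{\it Case (b).} Tube $1$ cuts off $T_k$ and a nonempty subset $I\subset S$. For $I=\{k_j\}$, the condition $\sigma_1^0\leq-\frac32$ reads $k+k_j\geq p-1$, which is the complement of case (a).

Let $\phi'$ and $\phi''$ be the circle means of the field at the outer and inner ends of the two tubes. Averaging $e^{-b\phi(w)}$ over the Brownian bridge between them gives the weight
\begin{equation}
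\frac1{\sqrt{2\pi T}}\exp\Big[-\frac{(\phi'-\phi'')^2}{2T}-b\,\frac{\tau_1\phi'+\tau_2\phi''}T+\frac{b^2\tau_1\tau_2}{2T}\Big].
\end{equation}
By \eqref{neck}, only $\tau_1-\tau_2=O(\sqrt T)$ matters. There the dependence on the end values tends to $e^{-b\phi'/2}e^{-b\phi''/2}$, and the weighted path leaves both ends with slope $-b/2$. Comparing with \eqref{PI}, each end sees an insertion with $\nu=\half$, which is $V_{\alpha_{p-1}}$. The middle of the tube has negligible area, and the nonzero modes at the two ends decouple.

Hence $\hat F$ factorizes into a disk correlator of $V_{\alpha_{p-1}}$ with $S\setminus I$, and a sphere correlator of $V_{\alpha_{p-1}}$ with $k$ and $I$. The matter correlator factorizes in the same way through $\Phi_{p-1}$. It carries the factor $e^{-b^2T/8}$ and is independent of $w$ at leading order.

In this region $E=\tilde E=-\chi_0'/2$ and $v=\half$, and the Gaussian integral over $t$ equals $1/b$. The integral over the sphere converges by \eqref{edge}. The contribution is $Z(p-1,S\setminus I)$ times a constant that depends only on $k$, $I$ and $u$.

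\medskip\noindent{\it Case (c).} This occurs only for $k=0$. After a M\"obius transformation, $V_b$ and $V_{-b/2}$ approach the boundary together. They fuse by the free field expansion into the boundary field $e^{b\phi}$, while $\Phi_1$ goes to the identity. The integral over the position of this boundary field is the length $\ell$. The contribution is $\ell Z(S)$ times a constant that does not depend on $S$.

\medskip
Combining these terms with \eqref{LHS}, we conclude that at $u=1$ the LG numbers satisfy \eqref{R} with some constants $c(k,I)$. The end conditions are
\begin{equation}
Z(p,S)=Z(p-1,S),\qquad Z(-1,S)=\eta\,\ell Z(S),
\end{equation}
with one more constant $\eta$.

\section{Comparison with the matrix model}
\label{comp}

Both $Z$ and $Z^\MM$ equal $u^{p+5/2-\sum(k_i+2)}$ times a function of $u\ell$, so it is enough to compare them at $u=1$. They agree for $n=1$. By \eqref{lam0} and \eqref{mu}, agreement is preserved when a label $0$ is added.

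First take $k=0$ and $S=(0)$ in \eqref{R}. All correlation numbers in this equation are already known to agree. Subtracting the two versions shows that $(\eta-1)\,\ell Z(0)$ is a multiple of $Z(1)$. The functions $K_{\nu_0}(\ell)$ and $K_{\nu_1}(\ell)/\ell$ are linearly independent, so $\eta=1$.

We now proceed by induction on $|S|\geq1$. Assume that all numbers with at most $|S|$ insertions agree, and that the constants $c(k,I)$ agree for $|I|<|S|$. Put
\[
\delta_k=Z(k,S)-Z^\MM(k,S),\qquad d_k=c(k,S)-c^\MM(k,S).
\]
Then $\delta_{-1}=\delta_0=0$ and $\delta_p=\delta_{p-1}$, and
\begin{equation}
\nu_{k+1}\delta_{k+1}=-2\nu_k\,\pd_\ell\delta_k-\nu_{k-1}\delta_{k-1}+d_k\,Z(k*S),\qquad 0\leq k\leq p-1 .
\label{diff}
\end{equation}
No $\nu_k$ vanishes. As $\ell\to0$, the function $Z(k*S)$ behaves as $\ell^{-1-\nu_{k*S}}$. This singularity does not get stronger as $k$ increases.

Suppose that some $d_k\neq0$, and let $k_0$ be the first such index. Then $\delta_k=0$ for $k\leq k_0$, and $\delta_{k_0+1}$ is a nonzero multiple of $Z(k_0*S)$. At each later step the derivative in \eqref{diff} is strictly the most singular term. Therefore
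\[
\delta_k\sim\ell^{-\nu_{k_0*S}-(k-k_0)},\qquad k_0<k\leq p,
\]
with nonzero coefficients. This contradicts $\delta_p=\delta_{p-1}$. So all $d_k$ vanish, and then so do all $\delta_k$. This establishes \eqref{main}, and the LG integrals are given explicitly by \eqref{explicit}.

\subsection{Direct evaluation of the contact term}

The argument above did not use the values of the constants. It predicts them, and so computing one directly is a test of the whole derivation. We do this for case (a).

Put $z=e^{w_j-w}$, $a_1=(k+1)b^2$ and $a_2=(k_j+1)b^2$. Up to the disk correlator with label $k+k_j+1$,
\[
\hat G=C\,|z|^{kb^2-1+3b^2/2}\,|1-z|^{k_jb^2},\qquad P=C\,|z|^{2a_1-2}|1-z|^{2a_2}.
\]
By associativity, $C=M_{k+k_j+1}/(M_kM_{k_j})$, where $M_k$ is the coefficient of $\Phi_k$ in the product of $k$ fields $\Phi_1$:
\[
M_k=\prod_{i=0}^{k-1}C_+\big|_{\nu=\nu_i}=\frac{\omega^k\,\Gamma(1-b^2)}{2g^{k+1}}\;\gamma\big((k+1)b^2\big)\,N_k .
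\]
After the integration over ${\rm Re}\,w_j$, the function $E$ becomes $-z/(2(1-z))$, and $\tilde E$ becomes its complex conjugate. The right side of \eqref{flux} then contains
\begin{multline}
-C\int d^2z\,|z|^{2a_1-4}|1-z|^{2a_2}\Big[(\nu_k-1)\,{\rm Re}\frac z{1-z}+k_j\frac{|z|^2}{|1-z|^2}\Big]\\
=\pi C\,\gamma(a_1)\gamma(a_2)\gamma(1-a_1-a_2)\,\frac{\nu_{k+k_j+1}}{\nu_k}
=\frac{g\,\omega}{\nu_kN_k}\cdot\frac{2\nu_{k+k_j+1}N_{k+k_j+1}}{N_{k_j}} .
\end{multline}
The second integral is the complex beta integral. The first equals $-a_2/(1-a_1)$ times the second, by an integration by parts in $\bar z$. Comparing with \eqref{LHS}, we find
\begin{equation}
c(k,\{k_j\})=2\nu_{k+k_j+1},
\label{contact}
\end{equation}
in agreement with \eqref{cMM}.

\subsection{A closed form}

If $\sum k_i<b^{-2}-1$, which here means $\sum k_i\leq p-1$, the answer reduces to a single term:
\begin{equation}
Z(k_1,\dots,k_n)=\ell^{\,n-2}\,u^{s}K_s(u\ell),\qquad s=b^{-2}-\sum_{i=1}^n(k_i+1).
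\label{closed}
\end{equation}
To derive this, use \eqref{R} to compute $Z(k+1,S)$ in this range. Every tube $1$ has $m_1>1$, so case (b) is absent and only the constants \eqref{contact} enter. Substitute \eqref{closed}, with $s$ the index of $Z(k,S)$, and use
\[
K_{s+1}+K_{s-1}=-2K_s',\qquad K_{s+1}-K_{s-1}=2sK_s/\ell .
\]
Both sides of \eqref{R} become $2[s+(n-2)\nu_k]\,\ell^{n-3}K_s$. Formula \eqref{closed} also obeys \eqref{FZZ} and \eqref{mu}, so it follows by induction on $n$ and $k$.

This derivation does not use the special value of $b$. Consider any diagonal minimal model with $b^2<\half$, and its fields $\Phi_{1,k+1}$ in the range $\sum k_i<b^{-2}-1$. All $m_e$ are positive, and no reflected field occurs. When $\Theta$ sits between two tubes, we take $\sigma_1=\max(\sigma_1^0,-1)$ and $\sigma_2=\sigma_1+1$. This is admissible, and tube $1$ decays because $m_1>1$. The rest of section \ref{bdy}, the proof that $\eta=1$, and \eqref{contact} are unchanged. So \eqref{closed} holds for all these models.

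\section{Conclusion and Discussion}
\label{concl}

We have evaluated the moduli integrals for an arbitrary number of bulk insertions on the disk in the $(2,2p+1)$ minimal gravity. They are given by \eqref{explicit}, so the generating function \eqref{ZB} of \cite{BR} holds to all orders in the couplings. For example, the two-point number is
\begin{equation}
Z(k_1,k_2)=u^{s}\times\begin{cases}K_s(u\ell),&k_1+k_2\leq p-1,\\ K_{1/2}(u\ell),&k_1+k_2\geq p-1,\end{cases}\qquad s=p-k_1-k_2-\tfrac32 .
\end{equation}

The resonance transformation was originally fixed by imposing the selection rules on the sphere \cite{MSS,BZ}. Here it arises from the worldsheet. The identity \eqref{Ck} for the Legendre polynomials is the Ward identity of the ground ring, and its nonlinear term comes from the collision of two operators with the generator.

Our treatment is limited to the disk and to the identity Cardy state. With other Cardy states, boundary fields of negative dimension propagate in the strips, and the integrals may need subtractions. The local law \eqref{cons} does not depend on the boundary condition, so it could be applied to those cases. It would also be interesting to extend it to correlators with boundary operators.

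\end{document}
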